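# Generalized Skyrmions beyond the Hedgehog Ansatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the solitons of the SU(2) chiral Lagrangian with a Skyrme term of coefficient $s$ and a non-Skyrme term of coefficient $t$, without assuming spherical symmetry. For $t<0$ and $-1\le s/t\le0.49$ we prove that a lightest configuration with non-zero baryon number exists, and that every such configuration is a hedgehog. The upper limit is nearly optimal, since the hedgehog is not the lightest configuration when $s/t$ is close enough to $1/2$. In the remaining region of positive energy we show that the hedgehog mass is correct to 10% or better. In particular, we raise the lower bound on the energy of a unit-charge field in the original Skyrme model from $12\pi^2$ to $13.84\pi^2$. For $t>0$ no energy barrier protects the soliton. We apply these results to QCD and electroweak baryons.

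## 1 Introduction

The baryons of a strongly-interacting theory can appear as solitons of its low-energy chiral Lagrangian [1, 2]. For SU(2), their classical masses depend on two four-derivative couplings, $s$ and $t$ [3, 4]. Ellis, Karliner and Praszalowicz [5] calculated these masses across the $(s,t)$ plane and used them to bound the masses of electroweak baryons. They found solutions in the wedge $t\le0$, $t<2s$, which they divided at $t=-s$ into a Skyrme branch and a non-Skyrme branch. They also found solutions, at best metastable, for $s>0$ and $0<t/s<0.29$. Later studies have included the Higgs boson [6], the gauge fields [7], and potentials and spin corrections [8].

All these mass calculations use a spherically-symmetric 'hedgehog' Ansatz, which can only bound the lowest baryon mass from above. The available lower bound is the topological one [1, 9, 4, 8], which the hedgehog exceeds by 23% or more. It has been strengthened for massive pions, but the improvement vanishes in the chiral limit [10]. Unit-charge minimizers are known to exist in the Skyrme model [11], but their symmetry has not been established. Global minimality of symmetric solitons has been proved when space is a small three-sphere [12, 13], and very recently for planar magnetic skyrmions [14]. We know of no such result in flat three-dimensional space for any value of $(s,t)$.

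The aim of this paper is to remove the Ansatz. Our main observation is that every field with non-zero baryon number averages to zero on some sphere, and that averaging over the concentric spheres produces a radial profile with no greater energy. The first step resembles Hersch's centre-of-mass argument in spectral geometry [15], and angular averages have been used for Ginzburg–Landau vortices [16]. This settles almost all of the non-Skyrme branch. On the Skyrme branch we obtain bounds, by combining the Hölder argument of [10] with the sharp Sobolev inequality.

Section 2 contains these derivations, and Section 3 applies them to QCD and electroweak baryons. Section 4 examines metastability for $t>0$, and Section 5 summarizes what remains open.

## 2 Classical Mass and Stability without Spherical Symmetry

In the conventions of [5], with $R_\mu=\partial_\mu U\,U^\dagger$,

$$\mathcal L=\frac{v^2}{4}{\rm Tr}\,\partial_\mu U\partial^\mu U^\dagger+2(t+s)\,{\rm Tr}\,R_\mu R_\nu R^\mu R^\nu+2(t-s)\,{\rm Tr}\,(R_\mu R^\mu)^2 .$$

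We write $U=\phi^0+i\vec\tau\cdot\vec\phi$, where $\phi$ is a unit four-vector, and introduce the strain tensor $D_{ij}=\partial_i\phi\cdot\partial_j\phi$ [12]. The static energy is

$$\int d^3r\left[\frac{v^2}{2}{\rm tr}D+16s\,\sigma-8t\,{\rm tr}D^2\right],\qquad \sigma\equiv\tfrac12\left[({\rm tr}D)^2-{\rm tr}D^2\right].\tag{1}$$

In this Section $t\le0$ and $t<2s$. Measuring lengths in units of $4\sqrt{2s-t}/v$ and energies in units of $2v\sqrt{2s-t}$, we obtain

$$\begin{aligned}E_k&=\int d^3r\left[{\rm tr}D+(1-k)\sigma+k\,{\rm tr}D^2\right]\\&=\int d^3r\left[{\rm tr}D+\tfrac13({\rm tr}D)^2+\tfrac32\left(k-\tfrac13\right)|D^\circ|^2\right],\qquad k\equiv\frac{-t}{2s-t},\end{aligned}\tag{2}$$

where $D^\circ$ is the traceless part of $D$. The Skyrme model is $k=0$, the two branches meet at $k=1/3$, and $k\to\infty$ as $s/t\to1/2$.

We admit all fields with $\nabla\phi\in L^2\cap L^4$, which for $k>0$ means all fields of finite energy. By the Morrey and Sobolev inequalities, such a field is continuous and tends uniformly to a constant $\phi_\infty$ at infinity. Its degree is the baryon number $B$. A hedgehog is a field

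$$\phi=(\cos P(r),\ \hat r\sin P(r)),\qquad P(0)=\pi,\quad P(\infty)=0,$$

or its image under a translation and an O(4) transformation of $\phi$.

Let $12\pi^2\mu(k)$ be the infimum of $E_k$ over all fields with $B\ne0$, and $12\pi^2\mu_h(k)$ the infimum over hedgehogs. Both are non-decreasing in $k$. The corresponding masses are

$$M=24\pi^2v\sqrt{2s-t}\;\mu(k),\qquad M_h=24\pi^2v\sqrt{2s-t}\;\mu_h(k).\tag{3}$$

The topological bound is $\mu\ge1$, and numerically $\mu_h(0)\simeq1.232$ [2]. We shall prove the following:

- **(I)** For $1/3\le k\le50$, i.e. $t<0$ and $-1\le s/t\le0.49$, one has $M=M_h$. The infimum is attained, and only by hedgehogs.
- **(II)** For all sufficiently large $k$, one has $M<M_h$.
- **(III)** For all $k\ge0$, one has $\mu(k)>1.153$. For $0\le k\le1/3$, moreover, $M/M_h\ge\sqrt{0.81+0.57k}$.

### 2.1 Reduction to a radial problem

Let $k\ge1/3$. When $D$ has eigenvalues $(x,y,y)$, the energy density is $w=w_2+w_4$, with

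$$w_2=x+2y,\qquad w_4=\tfrac13(x+2y)^2+\left(k-\tfrac13\right)(x-y)^2 .$$

This is a convex function of $(x,y)$. A hedgehog has $x=P'^2$ and $y=Y\equiv\sin^2P/r^2$. As in the theory of wrinkled membranes [17], we relax these relations to inequalities. We therefore consider triples $(P,x,y)$ of functions of $r$, with $P$ locally absolutely continuous, such that

$$P(0)=\pi,\qquad P(\infty)=0,\qquad x\ge P'^2,\qquad y\ge Y,\tag{4}$$

and we define

$$I=\int_0^\infty dr\,r^2\,w(x,y).$$

We now show that *every field with $B\ne0$ gives a triple (4) with $E_k\ge4\pi I$*.

Let $f(\vec c,r)\in\mathbb R^4$ be the mean of $\phi$ over the sphere with centre $\vec c$ and radius $r$. It is continuous and equals $\phi(\vec c)$ at $r=0$. It tends to $\phi_\infty$ as $|\vec c|+r\to\infty$, because the fraction of the sphere lying in any fixed ball then tends to zero. If $f$ never vanished, $f/|f|$ with $0\le r\le\infty$ would be a homotopy from $\phi$ to a constant map on $\mathbb R^3\cup\{\infty\}$, contradicting $B\neq0$. Hence $f(\vec c,R)=0$ for some $\vec c$ and some $R>0$.

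Take this $\vec c$ as the origin, denote angular averages at radius $r$ by $\langle\cdot\rangle$, and set

$$f=\langle\phi\rangle,\qquad\chi=\phi-f,\qquad g=\langle|\chi|^2\rangle^{1/2}.$$

Since $|f|^2+g^2=1$, we can define $P\in[0,\pi]$ by

$$\sin P=g,\qquad\cos P={\rm sgn}(r-R)\,|f| .$$

The change of sign occurs where $f=0$, so $P$ is locally absolutely continuous. It runs from $\pi$ to $0$, with

$$\tfrac\pi2\le P\le\pi\quad(r\le R),\qquad0\le P\le\tfrac\pi2\quad(r\ge R).\tag{5}$$

Put $D_\perp=\frac12({\rm tr}D-D_{rr})$, $x=\langle D_{rr}\rangle$ and $y=\langle D_\perp\rangle$. The Cauchy–Schwarz inequality gives

$$x=|f'|^2+\langle|\partial_r\chi|^2\rangle\ge(|f|')^2+g'^2=P'^2 .\tag{6}$$

Since $\chi$ contains only spherical harmonics with $\ell\ge1$, we also have

$$2r^2y=\langle|\nabla_{S^2}\chi|^2\rangle\ge2g^2=2\sin^2P .\tag{7}$$

Thus (4) holds. Finally, $|D^\circ|^2\ge\frac32(D^\circ_{rr})^2=\frac23(D_{rr}-D_\perp)^2$, so the density in (2) is at least $w(D_{rr},D_\perp)$. By convexity, its angular average is at least $w(x,y)$. Therefore

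$$E_k[\phi]\ge4\pi I .\tag{8}$$

### 2.2 The non-Skyrme branch

To prove (I), we show that $I$ has a minimum and that every minimizing triple saturates the inequalities in (4).

A bound on $I$ bounds $x$ and $y$ in $L^2(r^2dr)$, and $P'$ in $L^2\cap L^4(r^2dr)$. Hölder's inequality then gives local equicontinuity of $P$, together with $|P-\pi|\le{\rm const}\cdot r^{1/4}$ and $|P|\le{\rm const}\cdot r^{-1/2}$. A minimizing sequence therefore has a subsequence along which $P$ converges uniformly and $P',x,y$ converge weakly. The conditions (4) survive in the limit because $P'^2$ is convex in $P'$, and $I$ is lower semicontinuous because $w$ is convex. So a minimum exists. We may assume (5), since it can be arranged by reflections of $P$ that change neither $P'^2$ nor $\sin^2P$.

We shall compare the minimum with the stereographic profiles

$$\tan\frac{Q}{2}=\frac Lr,\qquad\sin Q=\frac{2Lr}{L^2+r^2}.\tag{9}$$

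They have $x=y=\sin^2Q/r^2$ and $w=3y+3y^2$, so that $I=3\pi(L+1/2L)$ for every $k$. Taking $L=1/\sqrt2$ gives

$$I_{\min}\le3\sqrt2\,\pi,\qquad\mu_h\le\sqrt2 .\tag{10}$$

Define the radial and hoop tensions

$$T_1=\frac{\partial w}{\partial x}=1+2kx+2(1-k)y,\qquad T_2=\frac12\frac{\partial w}{\partial y}=1+(1-k)x+(1+k)y .$$

At a minimum they are non-negative almost everywhere, and each vanishes where the corresponding inequality in (4) is strict. It therefore suffices to show that both are positive almost everywhere. This is evident for $k\le1$, so we take $1<k\le50$.

We first need a virial identity. Move the point $r$ to $\rho=r+\epsilon\xi(r)$, with $\xi$ smooth and compactly supported. Carry $P$ along, and replace $x\to x/\rho'^2$ and $y\to yr^2/\rho^2$. This preserves (4), and stationarity gives $(r^2p)'=2r(2yT_2-w)$, where $p\equiv2xT_1-w$ is the radial pressure. Equivalently,

$$(r^3p)'=r^2(w_4-w_2).$$

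Hence $r^3p$ has limits at $0$ and $\infty$, and these vanish because $r^2p$ is integrable. In particular, $w_2$ and $w_4$ contribute equally to $I_{\min}$. Writing $I_<$ and $I_>$ for the contributions to $I_{\min}$ from inside and outside $r$, we find

$$r^3p\le I_<,\qquad r^3p\le I_>,\qquad r^3p\le\tfrac12I_{\min}<6.67 .\tag{11}$$

Suppose that $T_2=0$ at a radius where (4) and (11) hold. Then $\Delta\equiv x-y=(1+2y)/(k-1)$. Using $3k\Delta\ge3+6y$, and then $k\le50$ and $y\ge Y$, we get

$$\begin{aligned}p&=y^2-y+\Delta\left[1+(4k+2)y+3k\Delta\right]\\&\ge3y+9y^2+\frac{4+20y}{k-1}\ \ge\ 0.08+3.4\,Y+9Y^2 .\end{aligned}\tag{12}$$

Let $Q$ be the profile (9) that equals $P$ at this radius, or the constant profile if $P=0$ or $\pi$. Replacing the minimizing triple by that of $Q$ on either side of $r$ cannot lower $I$. There are three cases.

- If $P\ge\pi/2$, then $\sin Q(r')\le\min(1,2r'/r)\sin P$ for $r'<r$. Integration gives $I_<\le r^3(3Y+5Y^2)$, so (11) contradicts (12).
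- If $\pi/3\le P\le\pi/2$, then (12) gives $r^3p\ge3r\sin^2P+9\sin^4P/r\ge6\sqrt3\sin^3P\ge6.75$, contradicting (11).
- If $P\le\pi/3$, then $\sin Q\le\sin P$ for $r'>r$, and $\int_r^\infty\sin^2Q\,dr'=r\tan(P/2)(P+\sin P)$. Hence
$$p\le\frac{I_>}{r^3}\le3Y\,\frac{1+P/\sin P}{1+\cos P}+3Y^2\le4.5\,Y+3Y^2 .$$
With (12) this requires $6Y^2-1.1\,Y+0.08\le0$, which has no real solution.

Thus $T_2>0$ almost everywhere.

For $T_1$, vary $P$ while keeping $x-P'^2$ and $y-Y$ fixed. This gives the radial field equation

$$\Phi'=-T_2\sin2P,\qquad\Phi\equiv-r^2T_1P' .$$

By (5), $\Phi$ is non-decreasing for $r<R$ and non-increasing for $r>R$. Let $r_0\le R$. If $\Phi(r_0)<0$, then $P'>0$ on $(0,r_0)$, which is impossible since $P\le P(0)$. If $\Phi(r_0)=0$, it follows that $\Phi$ and $\sin2P$ vanish on $(0,r_0)$. There $P=\pi$, so minimality gives $x=y=0$ and $T_1=1$. The same argument applies on $(r_0,\infty)$ for $r_0\ge R$, using $P\ge P(\infty)$. Everywhere else $\Phi>0$. Hence $T_1>0$ almost everywhere, and $P$ is non-increasing.

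Every minimizing triple thus has $x=P'^2$ and $y=Y$, and describes a hedgehog of energy $4\pi I_{\min}$. By (8), no field with $B\ne0$ is lighter.

It remains to identify all fields with $B\neq0$ and this energy. The triple constructed from such a field is minimizing, so $P$ is monotone and (6) and (7) are equalities. Equality in (7) makes $\chi$ a pure $\ell=1$ harmonic. Equality in (6) makes $\chi/g$ independent of $r$ on the interval where $g>0$. Hence $\chi=\sin P\,N\hat r$ for a constant $4\times3$ matrix $N$.

The condition $|\phi|=1$ at $r=R$ shows that $N$ is an isometric embedding. At the other radii with $g>0$, it shows that $f$ is parallel to the unit normal $e$ to the range of $N$. On intervals where $g=0$ the field is constant. Therefore $f=\pm|\cos P|\,e$, with one sign on the interval $P>\pi/2$ and one on the interval $P<\pi/2$. If the two signs agreed, $\phi$ would lie in a hemisphere and have $B=0$. So $\phi=\pm e\cos P+\sin P\,N\hat r$ is a hedgehog, which proves (I).

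### 2.3 Failure of the Ansatz near $t=2s$

We first show that $\mu_h\to\sqrt2$ as $k\to\infty$. Take nearly minimizing hedgehogs along any sequence $k\to\infty$. By (10) and the compactness argument above, a subsequence converges to a triple (4) with $y=Y$. Since $(k-\frac13)\int r^2(x-y)^2dr$ stays bounded, the limit also has $x=y$, and hence $|P'|\le|\sin P|/r$. Integrating this from a radius $L$ where $P=\pi/2$ gives $\sin P\ge\sin Q$, with $Q$ as in (9). Therefore

$$\liminf I\ge\int dr\,r^2(3Y+3Y^2)\ge3\sqrt2\,\pi .$$

To prove (II), it now suffices to find one field with $|B|=1$, $D^\circ=0$ and energy below $12\sqrt2\,\pi^2$, since its energy does not depend on $k$.

Set $r=e^u/\sqrt2$ and $\tan(P/2)=e^{-\theta(u)}$, where

$$\theta=u+\epsilon\int_{-\infty}^u\xi ,$$

with $\epsilon>0$ and $\xi\ge0$ smooth and compactly supported. This hedgehog is stereographic near $0$ and $\infty$, and its largest strain eigenvalue is $P'^2$. A field with the isotropic strain $D_{ij}=P'^2\delta_{ij}$ would have energy

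$$\mathcal E(\epsilon)=6\sqrt2\,\pi\int du\left[e^u\dot\theta^2\,{\rm sech}^2\theta+2e^{-u}\dot\theta^4\,{\rm sech}^4\theta\right].$$

Here $\mathcal E(0)=12\sqrt2\,\pi^2$ and $\mathcal E'(0)=6\sqrt2\,\pi\int\xi K\,du$, where for large $u$

$$\begin{aligned}K(u)&=2e^u\,{\rm sech}^2u-2\int_u^\infty e^{z}\,{\rm sech}^2z\,\tanh z\,dz+O(e^{-5u})\\&=-\tfrac{16}{3}e^{-3u}+O(e^{-5u}).\end{aligned}$$

Choosing $\xi$ supported at large $u$ and $\epsilon$ small gives $\mathcal E(\epsilon)<12\sqrt2\,\pi^2$.

We realize such a strain using a theorem of Gromov [18]: a strictly short map between Riemannian manifolds of equal dimension can be approximated uniformly by Lipschitz maps that preserve the lengths of rectifiable curves. Such maps preserve the metric almost everywhere.

For $\delta>0$, give $\mathbb R^3\cup\{\infty\}$ the smooth metric $(1+\delta)P'^2d\vec r^{\,2}$. Our hedgehog is strictly short for this metric. The theorem provides a uniformly close field, hence one of the same degree, with $D_{ij}=(1+\delta)P'^2\delta_{ij}$. For small $\delta$ its energy is below $12\sqrt2\,\pi^2$, which proves (II).

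### 2.4 The Skyrme branch

For $k<1/3$ the energy density is not convex in $D$, and we need a different argument. Since $E_k\ge E_0$, we start with the Skyrme model.

Let $\Theta\in[0,\pi]$ be the angle between $\phi$ and $\phi_\infty$, and let $a=|\nabla\Theta|$. The gradient of $\phi$ vanishes almost everywhere on the set where $\Theta=0$ or $\pi$. Elsewhere, choose orthonormal frames whose first vectors lie along $\nabla\Theta$ in space and along $\partial/\partial\Theta$ on the target. The matrix $d\phi$ then has first row $(a,0,0)$.

Let $G$ be its lower right $2\times2$ block, and put $j=|\det G|$ and $b=|\det d\phi|=aj$. Since $\sigma$ is the sum of the squared $2\times2$ minors of $d\phi$, and $|G|^2\ge2j$,

$${\rm tr}D+\sigma\ge a^2+2j+2ja^2+j^2 .$$

We split the right-hand side using the weights $S=\sin(2\Theta/5)$ and $C=\cos(2\Theta/5)$, and apply the arithmetic–geometric mean inequality to each bracket:

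$$\begin{aligned}{\rm tr}D+\sigma&\ge(S^2a^2+C^2j^2)+2j(1+C^2a^2)+C^2a^2+S^2(2ja^2+j^2)\\&\ge(2SC+4C)\,b+\tfrac{25}{4}|\nabla S|^2+3S^2b^{4/3}.\end{aligned}\tag{13}$$

Let $Z=\int S^6d^3r$. The sharp Sobolev inequality [19] and Hölder's inequality give, respectively,

$$\int|\nabla S|^2\ge3\left(\frac\pi2\right)^{4/3}Z^{1/3},\qquad\int S^2b^{4/3}\ge\left(\int S^3b\right)^{4/3}Z^{-1/3}.$$

The unknown $Z$ cancels in their product. The last two terms in (13) therefore contribute at least $15\left(\frac\pi2\int S^3b\right)^{2/3}$ to the energy.

For $B\ne0$ and any continuous $F\ge0$, the degree formula gives

$$\int F(\Theta)\,b\;d^3r\ge2\pi^2\,\overline F,\qquad\overline F\equiv\frac2\pi\int_0^\pi F(\Theta)\sin^2\Theta\,d\Theta .$$

The averages we need follow from

$$\overline{e^{i\gamma\Theta}}=\frac{4\,(e^{i\pi\gamma}-1)}{i\pi\gamma\,(4-\gamma^2)}$$

with $\gamma=\frac25,\frac45,\frac65$. They satisfy $\overline{2SC}>0.8568$, $\overline C>0.7883$ and $\overline{S^3}>0.2421$. Hence

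$$E_0\ge2\pi^2\left(\overline{2SC}+4\overline C\right)+15\pi^2\left(\overline{S^3}\right)^{2/3}>13.84\,\pi^2,\tag{14}$$

so that $\mu>1.153$.

This closes about two thirds of the gap between the topological bound and the hedgehog. The bound also exceeds the energies per baryon, 1.137 and 1.107 in the same units, of the published $B=4$ and $B=7$ trial fields [20]. Their binding against break-up into single baryons is thus independent of the shape of the unit-charge Skyrmion.

For an explicit upper bound we use the kink profile $P=4\arctan e^{-r}$ [21]. With $z=\tanh r$, it has $P'=-2\,{\rm sech}\,r$ and $\sin P=2z\,{\rm sech}\,r$, which give

$$\int\frac{{\rm tr}D}{4\pi}=\frac{\pi^2+8}{3},\qquad\int\frac{\sigma}{4\pi}=\frac{64}{15}+J,\qquad\int\frac{{\rm tr}D^2}{4\pi}=\frac{8(\pi^2-6)}{9}+2J,$$

where $J=\int dr\,\sin^4P/r^2$. Comparison of power series shows that $r\ge z/(1-z^2/3)$, so

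$$J\le16\int_0^1dz\,z^2(1-z^2)(1-z^2/3)^2=\frac{128}{81}.$$

Optimizing over the size of a field replaces its energy by twice the geometric mean of the quadratic and quartic parts. This yields

$$\mu_h(k)^2\le1.569+0.203\,k .\tag{15}$$

The same optimization expresses $\mu(k)^2$ as an infimum of affine functions of $k$, so it is concave. For $0\le k\le1/3$, result (I) and the monotonicity of $\mu_h$ then give

$$\mu(k)^2\ge(1-3k)\,\mu(0)^2+3k\,\mu_h(\tfrac13)^2\ge(1-3k)\,\mu(0)^2+3k\,\mu_h(k)^2 .$$

In this range (14) and (15) imply $\mu(0)^2>0.81\,\mu_h(k)^2$. This completes the proof of (III).

## 3 Phenomenological Bounds on Soliton Masses

Throughout the wedge $t\le0$, $t<2s$, we now have

$$1.153<\frac{M}{24\pi^2v\sqrt{2s-t}}\le\min\left(\sqrt2,\ \sqrt{1.569+0.203\,k}\right).\tag{16}$$

We apply our results to the benchmark points of [5], taking the numerical masses reported there as the values of $M_h$. We have not recomputed them.

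### 3.1 QCD baryons

With $v=93$ MeV we find:

- A: $(s,t)=(10,-4.5)\times10^{-4}$: $\ 1.29\ {\rm GeV}<M\le M_h\simeq1.35$ GeV;
- B: $(s,t)=(8.5,0)\times10^{-4}$: $\ 1.04\ {\rm GeV}<M\le M_h\simeq1.12$ GeV;
- C: $(s,t)=(5.5,0)\times10^{-4}$: $\ 0.84\ {\rm GeV}<M\le M_h\simeq0.90$ GeV.

The topological lower bounds at these points are 1.09, 0.91 and 0.73 GeV. Point D of [5] has $t>0$ and is covered by Section 4.

### 3.2 Electroweak baryons

With $v=246$ GeV we find:

- A: $(s,t)=(0.23,-0.20)$: $\ M$ is within 1% of $M_h\simeq59$ TeV;
- B: $(s,t)=(0.03,0)$: $\ 16.4\ {\rm TeV}<M\le M_h\simeq18$ TeV;
- C: $(s,t)=(0,-0.175)$: $\ M=M_h\simeq31$ TeV.

Here the topological lower bounds are 47, 14 and 24 TeV.

LHC data have since excluded these points. The limits are quoted for the couplings in $\alpha_4({\rm Tr}R_\mu R_\nu)^2+\alpha_5({\rm Tr}R_\mu R^\mu)^2$. Since ${\rm Tr}R_iR_j=-2D_{ij}$, comparison with (1) gives

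$$s=-\frac{\alpha_5}{2},\qquad t=\frac{\alpha_4+\alpha_5}{2}.$$

This agrees with the conversion used in [5] only at $t=0$, so the benchmarks above should be read as points of the $(s,t)$ plane.

The individual limits extracted from $WZ$ production in [7] are $|\alpha_4|\le1.9\times10^{-3}$ and $|\alpha_5|\le1.3\times10^{-3}$. Within the wedge, (16) then gives $M<4.1$ TeV. The upper bound is largest at the corner where both couplings are negative. There $k\simeq0.55$, so the lightest soliton is a hedgehog, with a mass between 3.6 and 4.1 TeV. These figures omit the Higgs and gauge fields.

## 4 Metastable Electroweak Baryons?

Tree-level positivity bounds require $\alpha_4+\alpha_5>0$, i.e. $t>0$ [22]. The solutions with $0<t/s<0.29$ have therefore been considered as dark matter candidates, and the limit of 1.6 TeV in [7] refers to this region. The energy is known to be unbounded below there [4], and stability against non-spherical perturbations was left open in [5]. The classical Weierstrass variation shows that there is no energy barrier.

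Let $t>0$, and let $U$ be any admissible field with bounded gradient in the unit ball. For a smooth $h\not\equiv0$ supported in that ball, set

$$U_{A,\delta}=\exp\left[i\tau_3\,\delta A\,h(\vec r/\delta)\right]U,\qquad0<\delta\le1 .$$

In the ball of radius $\delta$, the strain is $A^2(\partial_ih\,\partial_jh)(\vec r/\delta)+O(1+A)$, uniformly in $\delta$. The leading term has rank one, so it does not contribute to $\sigma$ at order $A^4$. The change in the energy (1) is therefore at most

$$\delta^3\left[-8tA^4\int|\nabla h|^4+c\,(1+A^3)\right],$$

with $c$ independent of $A$ and $\delta$.

Choose $A_0$ so that the bracket is negative for all $A\ge A_0$. Increase $\delta$ from $0$ to $1$ at $A=A_0$, and then let $A\to\infty$. This path preserves $B$ and is continuous in the $L^2\cap L^4$ norm of the gradient. Its energy never exceeds the initial value and tends to $-\infty$. Smooth Higgs and gauge backgrounds, held fixed, alter only $c$.

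This deformation involves short wavelengths and large gradients, so it is compatible with a positive second variation, and it may be stopped by physics beyond the four-derivative truncation. Any energy barrier for $t>0$ must come from that physics.

## 5 Concluding Remarks

We have shown that the hedgehog is the lightest configuration with non-zero baryon number on the part $-1\le s/t\le0.49$ of the non-Skyrme branch $-1\le s/t<1/2$. It is therefore energetically stable there against deformations of any size and symmetry. We have also shown that it is not the lightest configuration near the end of that branch.

On the Skyrme branch our result is weaker. We have bounded the error of the hedgehog mass by an amount that falls from 10% at $t=0$ to zero at $t=-s$, but exact minimality remains open there, including in the original Skyrme model. We have not proved uniqueness of the minimizing radial profile, nor located the transition between $s/t=0.49$ and $1/2$. Extending (I) to include a pion mass or a light Higgs boson would be the next step for phenomenology.
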